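\documentclass[paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep,leftmargin=*}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DQ}{\mathbb{DH}}
\newcommand{\eps}{\epsilon}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\norm}{N}
\addtokomafont{sectioning}{\rmfamily}

\title{The Sixth Axis: A Short Proof of the Classification of Closed 5R Chains}
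\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper we give a short proof of Karger's theorem: a closed chain of five revolute joints with distinct consecutive axes and no frozen joint is planar, spherical, or a Goldberg linkage. The proof is linear algebra in the space of dual quaternions and uses neither bonds nor the factorization of motion polynomials. Even mobility need not be assumed. It is enough that every joint takes five different angles.
\end{abstract}

\section*{Introduction}

In this paper we classify mobile closed 5R chains by means of linear algebra. Goldberg \cite{Goldberg} built such chains from two Bennett linkages with a common link (see \cite{Wohlhart} for the general form). Karger \cite{Karger} showed by computer algebra that, degenerate cases aside, there are no others. The simplest earlier proof known to us is due to Hegedüs, Schicho, and Schröcker \cite{Bonds}; see also the survey \cite{Survey}. They compute the degrees of the relative motions from vanishing orders at the bonds, which are certain complex points of the normalized configuration curve. One of these motions turns out to be a twisted cubic, and the factorization theory of \cite{Factor} then produces the two Bennett linkages.

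We look directly for the sixth axis, the one that Goldberg's construction removes. Multiplication by a joint axis turns the dual quaternions into a complex vector space of dimension four. Each of the two 3R chains ending in this joint spans a subspace. If both span everything, the angles of the joint are given by the eigenvalues of a $4\times4$ matrix (Lemma~\ref{lem:eigen}). It follows that both subspaces are proper for a suitable joint. Their intersection is the span of a 2R chain (Lemma~\ref{lem:sixth}), whose first axis is the one we want. A dimension count completes the proof of the classification, Theorem~\ref{thm:main}.

The argument needs no complex points of the configuration curve, no normalization, and no degrees. Nor does it need the ideals of coupling varieties or the geometric description of 3R chains with a small span. It also proves more, because five angles per joint take the place of mobility.

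Several ideas come from earlier work. We take from \cite{Bonds} the coupling spaces and their complex structure, the use of the fact that five is odd, and the intersection of two coupling spaces. The bound in Lemma~\ref{lem:four} is also there, derived from a list of subalgebras. Our proof of it uses the polar line of a coupling space, an object studied by Mair, Li, Schröcker, and Siegele \cite{MLSS}. The quadric of a 2R chain is classical \cite{Selig,RS}, the relation between Bennett linkages and plane sections of the Study quadric is known from \cite{BHS,RS}, and eigenvalue methods are familiar in inverse kinematics \cite{MC}. To our knowledge, Lemma~\ref{lem:eigen}, the direct construction of the sixth axis, and the five-angle form of the theorem are new. Beyond the standard dual quaternion model, our proofs rely on no result from these sources.

\section{Dual quaternions}
\label{sec:dq}

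This section fixes notation and describes the space spanned by the product of two rotation groups. For background, see \cite{Selig}.

Let $\DQ=\HH+\eps\HH$, with $\eps$ central and $\eps^2=0$, be the algebra of dual quaternions. An element $x=p+\eps q$ is invertible precisely when its primal part $p$ is nonzero. Its conjugate is $\bar x=\bar p+\eps\bar q$, its scalar part is $(x+\bar x)/2$, and its norm is $\norm(x)=x\bar x$. We call $x$ \emph{vectorial} if its scalar part is zero. With the dot product of $\HH=\R^4$, we set
\[
  \form{p+\eps q}{p'+\eps q'}:=p\cdot q'+q\cdot p'.
\]
This \emph{Study form} is symmetric and non-degenerate, and $(\eps\HH)^\perp=\eps\HH$. The number $\form xx$ is the dual part of the norm of $x$, and $\form1x$ is the dual part of its scalar part. As the norm is multiplicative,
\begin{equation}
  \label{eq:isometry}
  \form{ax}{ay}=\form{xa}{ya}=\norm(a)\form xy
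  \qquad\text{whenever }\norm(a)\in\R.
\end{equation}

An invertible element $p+\eps q$ of real norm is a \emph{displacement}. It acts on $\R^3$ by $v\mapsto(pv\bar p+p\bar q-q\bar p)/(p\bar p)$, and multiplication corresponds to composition. An \emph{axis} is a vectorial element $h$ of norm one. It acts as the half-turn about a line, and we identify $\pm h$ with this line. Its primal part is the direction of the line. By Plücker's criterion, two axes $g,h$ are skew if and only if $\form gh\ne0$. Since $h^2=-1$, the algebra $\R+\R h$ is a copy of $\CC$. Its nonzero elements, up to real factors, are the rotations about~$h$.

\begin{lem}
  \label{lem:dyad}
  Let $h$ be an axis, let $g\notin\R h$ be vectorial and of real norm, and let $D(g,h)$ be the real span of $1,g,h,gh$.
  \begin{enumerate}[label=\alph*)]
  \item The space $D(g,h)$ has dimension four. In its projectivization, the products $rs$ of nonzero elements $r\in\R+\R g$ and $s\in\R+\R h$ form a regular ruled quadric. A point of the quadric determines $r$ and $s$ up to real factors, and the rulings arise by fixing one of the two.
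  \item If $\form gh=0$, the Study form vanishes on $D(g,h)$. Otherwise it is non-degenerate on $D(g,h)$, and every nonzero element of real norm in $D(g,h)$ is such a product~$rs$.
  \item If $\form gh\ne0$, every axis in $D(g,h)$ is a real multiple of $g$ or of~$h$.
  \end{enumerate}
\end{lem}

\begin{proof}
  a) The elements $1,g$ are independent over the field $\R+\R h$, acting from the right, so the real dimension is four. An element $x=a+bg+ch+dgh$ is a product $rs$ if and only if the matrix $\left(\begin{smallmatrix}a&c\\b&d\end{smallmatrix}\right)$ has rank one. This gives the quadric $ad=bc$ with its usual rulings.

  b) The four basis elements have real norm, and $\form1g=\form1h=0$. From \eqref{eq:isometry} we get $\form g{gh}=\form h{gh}=0$ and $\form1{gh}=-\form gh$. Hence $\form xx=2\form gh(bc-ad)$.

  c) If $x$ is an axis, $\form1x=0$ gives $d=0$. The scalar part of $x$ is then $a$, so $a=0$. Finally, $\form xx=0$ gives $bc=0$.
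\end{proof}

\section{Linkages}
\label{sec:linkages}

Here we define the linkages that occur in the classification and the subspaces by which we study them.

A \emph{closed $n$R chain} is a cyclic sequence $(h_1,\dots,h_n)$ of axes. We write $L_i:=\R+\R h_i$. A \emph{configuration} is a tuple $(r_1,\dots,r_n)$ of rotations $r_i\in L_i\setminus\{0\}$, each taken up to a real factor, such that
\begin{equation}
  \label{eq:closure}
  r_1r_2\cdots r_n\in\R.
\end{equation}
We refer to the class of $r_i$ as the \emph{angle} of the $i$-th joint. Condition \eqref{eq:closure} is preserved by cyclic shifts, and also by reversing the chain and conjugating all~$r_i$. A chain is \emph{planar} if all its axes are parallel, and \emph{spherical} if they have a common point.

\begin{defn}
  \label{def:nondeg}
  A closed chain is \emph{non-degenerate} if consecutive axes are distinct lines, the chain is neither planar nor spherical, and every joint takes at least five different angles on the set of all configurations.
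\end{defn}

The non-degenerate 5R linkages of \cite{Bonds} have mobility one, and all their joints move. Each joint then takes infinitely many angles, so Definition~\ref{def:nondeg} includes them.

As in \cite{Bonds}, \emph{Bennett linkages} are the mobile spatial four-bars, that is, the non-degenerate closed 4R chains in which each joint takes infinitely many angles. We will not need their description by distances and twist angles \cite{Bennett,Delassus}.

\begin{defn}
  \label{def:goldberg}
  A closed 5R chain is a \emph{Goldberg linkage} if, after a cyclic shift of indices, there is an axis $h_6$ with the following properties:
  \begin{enumerate}[label=\alph*)]
  \item The chains $(h_1,h_2,h_3,h_6)$ and $(h_6,h_3,h_4,h_5)$ are Bennett linkages.
  \item The configurations of the 5R chain are the tuples $(r_1,r_2,r_3'r_3'',r_4,r_5)$ for which there is an $r_6$ such that $(r_1,r_2,r_3',\bar{r_6})$ and $(r_6,r_3'',r_4,r_5)$ are configurations of these two linkages.
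  \end{enumerate}
\end{defn}

In mechanical terms, two Bennett linkages share the link between $h_3$ and $h_6$. Their other two links at $h_6$ are welded together, and the shared link is taken out.

\begin{example}
  Let $g,h$ be skew axes, and let $r,s$ range over the rotations about $g$ and $h$, respectively. The chain $(g,h,g,h)$ has the configurations $(r,1,\bar r,1)$ and $(1,s,1,\bar s)$. It is a Bennett linkage with four congruent links. Now append an axis $s_0gs_0^{-1}\ne\pm g$, where $s_0$ is a fixed rotation about $h$. The resulting 5R chain has the further configurations $(1,s_0,r,\bar{s_0},s_0\bar r\,\bar{s_0})$ and is non-degenerate. Thus our definitions, and our proof, also cover reducible configuration curves.\hfill$\diamond$
\end{example}

Following \cite{Bonds}, we let the \emph{coupling spaces} $L_{i,j}$ and $L_{i,j,k}$ be the real spans of the sets of products $L_iL_j$ and $L_iL_jL_k$. For distinct axes, $L_{i,j}=D(h_i,h_j)$. The space $L_{i,j,k}$ is a left vector space over $L_i$ and a right vector space over $L_k$, so its real dimension is even. Conjugation maps it onto $L_{k,j,i}$. The symbol $\dim$ always denotes real dimension.

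\section{The sixth axis}
\label{sec:sixth}

In this section we select a joint and determine the intersection of the two coupling spaces that end in it. From here on, $(h_1,\dots,h_5)$ is a non-degenerate closed 5R chain. After rescaling $r_3$, the closure condition reads
\begin{equation}
  \label{eq:split}
  r_1r_2r_3=\bar{r_5}\,\bar{r_4}.
\end{equation}

\subsection{Choice of a joint}

\begin{lem}
  \label{lem:eigen}
  The spaces $L_{1,2,3}$ and $L_{5,4,3}$ are not both equal to $\DQ$.
\end{lem}

\begin{proof}
  Regard $\DQ$ as a four-dimensional right vector space over $L_3\cong\CC$. If the claim fails, then $(1,h_1,h_2,h_1h_2)$ and $(1,h_5,h_4,h_5h_4)$ are both bases. Let $T\in\mathrm{GL}_4(\CC)$ convert coordinates in the second basis into coordinates in the first. In any configuration, $r_1r_2$ has a real coordinate vector $u$ in the first basis, and $\bar{r_5}\,\bar{r_4}$ has a real coordinate vector $v\ne0$ in the second. In coordinates, \eqref{eq:split} and its complex conjugate are
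  \[
    Tv=r_3u,\qquad \bar Tv=\bar{r_3}u.
  \]
  Therefore $r_3/\bar{r_3}$ is an eigenvalue of the fixed matrix $\bar T^{-1}T$. This quotient determines $r_3$ up to a real factor. So the third joint takes at most four angles, a contradiction.
\end{proof}

By Lemma~\ref{lem:eigen} and its cyclic shifts, no two neighbors in the cyclic list
\[
  L_{1,2,3},\quad L_{3,4,5},\quad L_{5,1,2},\quad L_{2,3,4},\quad L_{4,5,1}
\]
are both equal to $\DQ$. A cycle of odd length cannot alternate, so some two neighbors are both proper subspaces. We shift the indices such that
\[
  \dim L_{1,2,3}\le6,\qquad\dim L_{5,4,3}\le6,
\]
and we set
\[
  M:=L_{1,2,3}\cap L_{5,4,3}.
\]
This is a right vector space over $L_3$ that contains $L_3$. By \eqref{eq:split},
\begin{equation}
  \label{eq:inM}
  r_1r_2\in M\quad\text{and}\quad\bar{r_5}\,\bar{r_4}\in M
  \qquad\text{for every configuration.}
\end{equation}

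\subsection{The common subspace}

\begin{lem}
  \label{lem:four}
  We have $\dim M\le4$.
\end{lem}

\begin{proof}
  Otherwise $M=L_{1,2,3}=L_{5,4,3}$ has dimension six. It is then invariant under left multiplication by $h_1$ and $h_5$ and under right multiplication by $h_3$. By \eqref{eq:isometry}, so is the two-dimensional space $M^\perp$. Hence $M^\perp=wL_3$ for some $w\ne0$, and $h_1w=wz$ for some $z\in L_3$. From $h_1^2=-1$ we get $z^2=-1$. Thus $h_1w=\pm wh_3$, and in the same way $h_5w=\pm wh_3$.

  Since $h_1\ne\pm h_5$, the element $w$ is not invertible. So $M^\perp\subset\eps\HH$, which implies $M\supset\eps\HH$. Comparing dimensions, we find $M=L_3+\eps\HH$. But $M$ contains all five axes, so they are all parallel to $h_3$ and the chain is planar.
\end{proof}

\begin{lem}
  \label{lem:circle}
  There is no point $O$ such that all displacements in $M$ preserve each sphere about $O$. There is no direction such that they all preserve each plane orthogonal to it.
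\end{lem}

\begin{proof}
  Suppose that such a point or direction exists. Pick a point $X$ on $h_2$ that is not on $h_1$. In every configuration, $r_1r_2$ and $r_1$ send $X$ to the same point. These images include three different points of a circle with axis $h_1$. By \eqref{eq:inM}, they lie on one of the spheres or planes. Hence $h_1$ passes through $O$ or has the given direction.

  The same reasoning applies to $\bar{r_5}\,\bar{r_4}$, to the inverse displacements $\bar{r_2}\,\bar{r_1}$ and $r_4r_5$, and to the rotations in $L_3\subset M$. It gives the same conclusion for $h_5$, $h_2$, $h_4$, and $h_3$. So the chain is spherical or planar.
\end{proof}

\begin{lem}
  \label{lem:sixth}
  There is a vectorial element $g$ of real norm with $M=D(g,h_3)$ and $\form g{h_3}\ne0$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:circle}, $M$ contains a displacement $x\notin L_3$. The linear equation $\form1{xz}=0$ has a nonzero solution $z\in L_3$. Then $xz$ has real norm and a real scalar part $a$. The element $g:=xz-a$ is vectorial, has the real norm $\norm(xz)-a^2$, and lies in $M\setminus L_3$. So $M\supset D(g,h_3)$, and Lemma~\ref{lem:four} gives equality.

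  Suppose that $\form g{h_3}=0$. Then $g+\lambda h_3$ has real norm for all $\lambda\in\R$, and it is invertible for some $\lambda$. Replacing $g$ by a multiple of this element, we may assume that $g$ is an axis. It meets $h_3$ or is parallel to it. In suitable coordinates, $M$ is therefore $\HH$ or the span of $1,\qi,\eps\qj,\eps\qk$. The displacements in these spaces preserve the spheres about the origin or the planes orthogonal to $\qi$, respectively. This contradicts Lemma~\ref{lem:circle}.
\end{proof}

\section{Classification of closed 5R chains}
\label{sec:classification}

It remains to see that a multiple of $g$ is an axis that closes both Bennett linkages. We keep the notation of Section~\ref{sec:sixth}.

\begin{lem}
  \label{lem:three}
  The space $U:=L_{1,2}\cap M$ has dimension three, and $h_1,h_2$ are skew.
\end{lem}

\begin{proof}
  By \eqref{eq:inM}, the products $r_1r_2$ of all configurations lie in $U$. They give at least three points on the quadric of $L_{1,2}=D(h_1,h_2)$. If $\dim U\le2$, these points are collinear and hence lie on a ruling. Then one of the first two joints takes only one angle, which is excluded.

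  If $\dim U=4$, then $M=L_{1,2}$ is closed under right multiplication by $L_2$ as well as by $L_3$. So it contains $rh_3r^{-1}$ for every rotation $r$ about $h_2$. These are infinitely many axes, contrary to Lemma~\ref{lem:dyad}.c).

  Thus $\dim U=3$. The Study form is non-degenerate on the four-dimensional space $M$, so it cannot vanish on $U$. Hence it does not vanish on $L_{1,2}$, and $\form{h_1}{h_2}\ne0$ by Lemma~\ref{lem:dyad}.b).
\end{proof}

\begin{thm}
  \label{thm:main}
  Suppose that a closed 5R chain has distinct consecutive axes and that each of its joints takes at least five different angles. Then the chain is planar, spherical, or a Goldberg linkage.
\end{thm}

\begin{proof}
  We may assume that the chain is non-degenerate. Let $C$ be the set of nonzero elements of real norm in $U$; projectively, it is a conic. By Lemma~\ref{lem:dyad}.b), applied to $L_{1,2}$ and to $M$, every element of $C$ can be written in two ways,
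  \begin{equation}
    \label{eq:two}
    r_1r_2=r_6s,\qquad r_1\in L_1,\quad r_2\in L_2,\quad r_6\in\R+\R g,\quad s\in L_3.
  \end{equation}
  Any one of the four nonzero factors can be prescribed. Indeed, the products with one factor fixed fill a two-dimensional subspace of $L_{1,2}$ or of $M$. They have real norm, and a nonzero one lies in $U$, because $U$ is a hyperplane in both spaces.

  Prescribe $r_6=g$. The left-hand side of \eqref{eq:two} is invertible, hence so is $g$, and a real multiple of $g$ is an axis $h_6$. It is skew to $h_3$ by Lemma~\ref{lem:sixth}. Moreover, $h_6\ne\pm h_1$, for otherwise $U$ would be a left vector space over $L_1$ and have even dimension.

  So the chain $(h_1,h_2,h_3,h_6)$ has distinct consecutive axes and is neither planar nor spherical. Every solution of \eqref{eq:two} gives a configuration $(r_1,r_2,\bar s,\bar{r_6})$ of it, so each of its joints takes all angles. It is therefore a Bennett linkage. Reversing the 5R chain leaves $M$ unchanged, and the same argument with the same $g$ shows that $(h_5,h_4,h_3,h_6)$ is a Bennett linkage. This proves property~a) of Definition~\ref{def:goldberg}.

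  For property~b), let $(r_1,\dots,r_5)$ be a configuration. By \eqref{eq:inM}, $r_1r_2$ lies in $C$, so $r_1r_2=r_6s$ as in \eqref{eq:two}. Then $(r_1,r_2,\bar s,\bar{r_6})$ and $(r_6,sr_3,r_4,r_5)$ are configurations of the two Bennett linkages, and $\bar s\,sr_3$ is a real multiple of $r_3$. Conversely, if $r_1r_2r_3'\bar{r_6}$ and $r_6r_3''r_4r_5$ are real, then so is their product, and hence also $r_1r_2r_3'r_3''r_4r_5$.
\end{proof}

The classification is now complete. The same proof yields the polynomial description of the motion found in \cite{Bonds}. The extra hypothesis below holds whenever all five joints can turn simultaneously.

\begin{cor}
  \label{cor:param}
  Suppose that a non-degenerate closed 5R chain has three configurations, any two of which differ in every joint. With the indices chosen as above, there are non-real elements $a_i\in L_i$, $i=1,\dots,5$, and $b_3\in L_3$ such that
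  \[
    (t-a_1)(t-a_2)=(t-h_6)(t-a_3),\qquad
    (t-a_5)(t-a_4)=(t-h_6)(t-b_3).
  \]
  The configurations are $(1,1,1,1,1)$ and the tuples
  \[
    \bigl(t-a_1,\ t-a_2,\ (t-\bar{a_3})(t-b_3),\ t-\bar{a_4},\ t-\bar{a_5}\bigr),
    \qquad t\in\R.
  \]
\end{cor}

\begin{proof}
  The conic $C$ has three points, no two of which lie on a common ruling of the quadric of $L_{1,2}$. A singular plane section is a pair of rulings, so $C$ is regular. Each of the four factors in \eqref{eq:two} is then a projective parameter on $C$, and all four are the identity at the point $1\in C$. If we write $r_6=t-h_6$, the other three are therefore of the form $t-a_1$, $t-a_2$, $t-a_3$, up to real factors. The two resulting products are quadratic parametrizations of a regular conic by the same parameter. They differ by a constant factor, which is $1$ because both are monic. The second identity follows by reversing the chain, and the last claim follows from Definition~\ref{def:goldberg}.b).
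\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We derived the classification of closed 5R chains from the position of a few subspaces of $\DQ$. An eigenvalue argument selects the joint at which the two Bennett linkages meet, and the intersection of two coupling spaces contains the axis that was removed. The number five of required angles enters only through the size of the matrix in Lemma~\ref{lem:eigen}. The method does not replace bond theory for 6R chains. There, one side of \eqref{eq:split} acquires a further factor, and our comparison of two bases no longer applies.

\end{document}
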